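\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{facts}[thm]{Known Facts}
\numberwithin{equation}{section}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathbf s}
\newcommand{\rd}[1]{\left\lfloor #1\right\rceil}

\begin{document}

\title{A short proof of the Ni--Zhang theorem\\ on finite surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Zhang proved that finite surgery slopes of a hyperbolic knot in $S^3$ lie within distance two of each other and that only $P(-2,3,7)$ has three nontrivial ones. They also listed the possible pairs of non-cyclic slopes and of slopes at distance two. We give a short proof of the whole theorem. The degeneracy slope confines the finite slopes to an interval of length two. Two estimates on the character variety then deal with half-integer slopes, and two arithmetic tests, carried out by hand, deal with integer slopes.
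\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot of genus $g$. A slope $r$ is \emph{finite} or \emph{cyclic} if the surgered manifold $S^3_K(r)$ has finite or finite cyclic fundamental group. The distance between two slopes is written $\Delta(r,r')$. By geometrization, a non-cyclic finite surgery is Seifert fibred over $S^2(2,2,n)$, $S^2(2,3,3)$, $S^2(2,3,4)$ or $S^2(2,3,5)$, and the slope is said to be of $D$-, $T$-, $O$- or $I$-type accordingly. First homology shows that the numerator of the slope is a multiple of $4$ for $D$-type, twice an odd number for $O$-type, an odd multiple of $3$ for $T$-type, and prime to $30$ for $I$-type.

Throughout, $K$ is hyperbolic and has a nontrivial finite surgery. After a reflection, all its nontrivial finite slopes are positive. We start from the following classical results.

\begin{facts}\label{classical}
(1) Two cyclic slopes of $K$ are at distance at most one \cite{CGLS}.
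\newline
(2) A finite slope and a cyclic slope are at distance at most two \cite[Theorem 1.1]{BZ1}. In particular nontrivial finite slopes are integers or half-integers.
\newline
(3) If two finite slopes are at distance greater than one, then neither is a boundary slope \cite[Theorem 2.0.3]{CGLS}.
\end{facts}

The other inputs come from laminations and Floer homology. We write $[a,b;u,v]$ for the $(a,b)$-cable of the torus knot $T(u,v)$. We say that $K$ has \emph{sample knot} $K_0$ for a slope $r$ if $K$ and $K_0$ have the same knot Floer homology and $S^3_K(r)\cong S^3_{K_0}(r)$.

\begin{facts}\label{modern}
(1) $K$ is fibred \cite{Ni1} with right-veering monodromy \cite{He1,HKM}, so the degeneracy slope of its stable lamination is an integer $\delta$ with $2\le\delta\le 4g-2$ \cite[Theorem 8.8]{Ga}. If $\Delta(r,\delta)\ge2$, then $r$ is not finite \cite[Theorems 5.3 and 6.1]{GO}. If $\Delta(r,\delta)\ge3$, then $S^3_K(r)$ is hyperbolic \cite[Theorem 2.5]{Wu}. (These statements are collected in \cite[Section 2.1]{Ni2}.) Hence
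\begin{equation}\label{window}
\text{every nontrivial finite slope lies in }[\delta-1,\delta+1]\subset[1,4g-1].
\end{equation}
(2) For an integer slope of $T$-, $O$- or $I$-type, $K$ has a sample knot from an explicit finite list \cite{Gu}. The list is summarized in Section~\ref{sect:tables}.
\newline
(3) For a half-integer finite slope, $K$ has a sample knot which is either $T(5,2)$, with slope $17/2$ or $23/2$, or one of the six cables displayed with their slopes in (\ref{cables}) below \cite{LN}.
\newline
(4) If an integer $p\ge4g-1$ is a cyclic slope, then the dual knot in the lens space has bridge number at most one \cite{Ba}. It is then a simple knot \cite[Theorem 1.4 and Proposition 3.3]{He2}, and a simple knot is determined by its homology class.
\end{facts}

Our purpose is to give a simpler proof of the main theorem of \cite{NZ}. In it $P(\cdot,\cdot,\cdot)$ is a pretzel knot and $-K(1,1,0)$ is the mirror image of a knot from \cite[Section 4]{EM}.

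\begin{thm}[Ni--Zhang]\label{main}
Let $K$ be a hyperbolic knot in $S^3$.
\newline
(1) Finite slopes of $K$ are pairwise at distance at most two, and at most three of them are nontrivial.
\newline
(2) If three of them are nontrivial, then $K=P(-2,3,7)$.
\newline
(3) Any two non-cyclic finite slopes form one of the ten pairs in the middle column below.
\newline
(4) Any two finite slopes at distance two form one of the seventeen pairs in the last column.
\newline
In (3) and (4), the knot $K_0$ in the same line is a sample knot for both slopes.
\[
\begin{array}{l|l|l}
K_0&\text{non-cyclic}&\text{distance two}\\\hline
P(-2,3,7)&&\{17,19\}\\
P(-2,3,9)&\{22,23\}&\\
-K(1,1,0)&\{28,29\}&\\
{[11,2;3,2]}&\{21,43/2\}&\{43/2,1/0\},\ \{45/2,1/0\},\ \{21,23\}\\
{[13,2;3,2]}&\{53/2,27\}&\{51/2,1/0\},\ \{53/2,1/0\},\ \{25,27\}\\
{[19,2;5,2]}&&\{77/2,1/0\},\ \{37,39\}\\
{[21,2;5,2]}&&\{83/2,1/0\},\ \{41,43\}\\
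{[17,3;3,2]}&\{103/2,52\},\ \{50,52\}&\{103/2,1/0\},\ \{50,52\}\\
{[19,3;3,2]}&\{113/2,56\},\ \{56,58\}&\{113/2,1/0\},\ \{56,58\}\\
{[23,4;3,2]}&\{91,93\}&\{91,93\}\\
{[25,4;3,2]}&\{99,101\}&\{99,101\}
\end{array}
\]
\end{thm}

The proof differs from that of \cite{NZ} in three ways.

First, we begin with (\ref{window}). This rules out integer slopes at distance three, the slopes $17/2$ and $23/2$, and the pairs belonging to $T(5,2)$. It replaces Section 4 of \cite{NZ} and the use of the characterizing slope theorem in Section 7 there. The idea is not new. The degeneracy slope occurs in one case of \cite{NZ}, and it has since been used to bound finite slopes by Ni \cite{Ni2}, Ichihara \cite{Ic} and Schmalian--Sivek \cite{SS}.

Second, half-integer slopes are treated by two short estimates, and the finite filling theorem \cite{BZ3} is not needed. For $2$-cables we exhibit a rational function whose degree is too small for the roots of the Alexander polynomial. It is a square root of a ratio of trace functions, of the kind studied in \cite{CGLS,Du}. For $3$-cables we streamline the count in Case 7 of \cite[Section 5]{NZ}.

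Third, Greene's realization theorem \cite{Gr}, the list of Berge knots and the computer searches of \cite[Section 6]{NZ} are replaced by a quadratic residue test and a rounding formula. For $D$-type slopes we keep the Casson--Walker test of \cite{NZ}.

Some finite arithmetic remains, and all of it is printed in Tables 1--4. Like \cite{NZ}, we rely on the lists of Gu and Li--Ni, which were found with a computer.

Section~\ref{sect:tables} contains the tables and the two tests, and Section~\ref{sect:norm} sets up the Culler--Shalen norm. Theorem~\ref{main} is proved in Section~\ref{sect:I} when $K$ has a half-integer finite slope, and in Section~\ref{sect:II} when it has none.

\section{Tables of finite surgeries}\label{sect:tables}

Let $\Delta_K(t)=\sum a_it^i$ be the symmetric Alexander polynomial with $\Delta_K(1)=1$. Put $A=\Delta_K''(1)$ and $\det K=|\Delta_K(-1)|$. The first columns of Tables~\ref{table:odd} and~\ref{table:O} give the slopes $p$ in Gu's list, with the invariants of the sample knots (these are also tabulated in \cite[Tables 1--3]{NZ}). We have left out the trefoil, which is the only knot with its knot Floer homology. We have also left out the three entries $(p,g)=(13,2),(14,3),(17,4)$, which violate (\ref{window}).

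We need the names of only some of the sample knots:
\[
\begin{array}{ll|ll}
p&K_0&p&K_0\\\hline
17&P(-2,3,7)&43&[21,2;5,2]\\
21&[11,2;3,2]&50&[17,3;3,2]\\
22,\ 23&P(-2,3,9)&58&[19,3;3,2]\\
27&[13,2;3,2]&91,\ 93&[23,4;3,2]\\
29\ (\det=11)&-K(1,1,0)&99,\ 101&[25,4;3,2]\\
37\ (g=13)&[19,2;5,2]&&
\end{array}
\]
For $p=58$, Gu's only sample knot is described differently. As observed in \cite{NZ}, it may be replaced by the cable, whose $58$-surgery is of $O$-type.

\begin{lem}\label{covers}
Let $p$ be an integer finite slope of $K$.
\newline
(1) No root $\zeta$ of $\Delta_K$ satisfies $\zeta^p=1$.
\newline
(2) Suppose $p$ is cyclic. If $2\mid p$ then $\det K=1$, and if $3\mid p$ then $3\mid A$.
\end{lem}

\begin{proof}[{\bf Proof}]
For $N\mid p$, the $N$-fold cyclic cover of $S^3_K(p)$ is $p/N$-surgery on a null-homologous knot in the $N$-fold cyclic branched cover of $K$. By Fox's formula its first homology has order
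\begin{equation}\label{fox}
\frac pN\prod_{\zeta^N=1}|\Delta_K(\zeta)|,
\end{equation}
where $0$ stands for infinite order. This gives (1). For a lens space the product must be $1$. With $N=2$ this says $\det K=1$. With $N=3$ it says that the integer $\Delta_K(e^{2\pi i/3})$ is $\pm1$. This integer is the Conway polynomial at $z^2=-3$, so it is congruent to $1-3A/2$ modulo $9$. Hence it equals $1$, and $3\mid A$.
\end{proof}

Let $\s(q,p)$ be the Dedekind sum, and let $L(p,q)$ be $p/q$-surgery on the unknot. The Casson--Walker invariant, suitably normalized, satisfies $\lambda(L(p,q))=-\s(q,p)$ and
\begin{equation}\label{CW}
12p\,\lambda(S^3_K(p))=12A-(p-1)(p-2)
\end{equation}
by the surgery formula \cite{BL}. The following test is the one used in \cite[Section 6]{NZ}.

\begin{lem}\label{prism}
Suppose $4m$ is a $D$-type slope of $K$, and let $n=\det K$. Then $n>1$, $\gcd(n,m)=1$ and $E=\pm F$, where
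\[
E=12A-(4m-1)(4m-2),\qquad F=6n-48m\,\s(n,m).
\]
If $E\ne0$, the oriented manifold $S^3_K(4m)$ is determined by $m$ and $\Delta_K$.
\end{lem}

\begin{proof}[{\bf Proof}]
Up to orientation, $S^3_K(4m)$ is the prism manifold $P(n',m)$ with Seifert invariants $(-1;(2,1),(2,1),(n',m))$, for some $n'>1$ prime to $m$. Its first homology is cyclic, so $n'$ is odd and its unique double cover is a lens space of order $2mn'$. By (\ref{fox}), $n'=n$. Lescop's formula \cite[Proposition 6.1.1]{Le} and Dedekind reciprocity give
\[
\lambda(P(n,m))=\pm\Bigl(\frac n{8m}-\s(n,m)\Bigr).
\]
Comparison with (\ref{CW}) yields $E=\pm F$. When $E\neq0$, the sign of $\lambda$ fixes the orientation.
\end{proof}

For lens spaces we also use the torsion coefficients $t_i=\sum_{j\ge1}ja_{i+j}$. Given an integer slope $p>2g$, set $T_i=t_{\min(i,p-i)}$ for $0\le i\le p$. Since $a_g=1$ for a knot with a finite surgery,
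\begin{equation}\label{flat}
T_{g-1}=1,\qquad T_i=0\quad\text{for }g\le i\le p-g.
\end{equation}
Let $\rd x$ denote the integer nearest to $x$.

\begin{lem}\label{lens}
Suppose $S^3_K(p)\cong L(p,q)$ with $p>2g$ odd. There are integers $1<k,k'<p/2$ such that
\begin{equation}\label{cong}
q\equiv k^2,\qquad kk'\equiv\pm1,\qquad k^2+k'^2\equiv2-12A\pmod p,
\end{equation}
and such that, for $\kappa\in\{k,k'\}$ and $0\le i\le p-\kappa$,
\begin{equation}\label{round}
T_i-T_{i+\kappa}=\rd{\frac{\kappa(p-2i-\kappa)}{2p}}.
\end{equation}
In particular $-3A$ and $1-3A$ are squares modulo $p$.
\end{lem}

\begin{proof}[{\bf Proof}]
The meridian $\mu$ generates $H_1$ and has self-linking $-1/p$. Write the classes of the cores of the two Heegaard solid tori as $\pm k\mu$ and $\pm k'\mu$, with $0<k,k'<p/2$. The cores have self-linkings $-q/p$ and $-q^*/p$, where $qq^*\equiv1$, and mutual linking $\pm1/p$. So $k^2\equiv q$, $k'^2\equiv q^*$ and $kk'\equiv\pm1$. The standard congruence $12p\,\s(q,p)\equiv q+q^*\pmod p$, together with (\ref{CW}), completes (\ref{cong}). Thus $-12A$ and $4-12A$ are congruent to $(k\pm k')^2$, which gives the last assertion.

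The recursion for correction terms \cite[Proposition 4.8]{OS1} gives
\[
d(L(p,q),j+q)-d(L(p,q),j)=\frac{2j+1-p}{p}\qquad(0\le j<p).
\]
Here $j\mapsto j+q$ is translation by the class of one core, and the two solid tori can be interchanged. So translation by either core changes $d$ by less than $1$ in absolute value. On the other hand, in a labelling of Spin$^c$ structures in which $\mu$ acts by $\pm1$, we have \cite{OS2}
\[
d(S^3_K(p),i)=\frac{(2i-p)^2}{4p}-\frac14-2T_i .
\]
Therefore $|\kappa(p-2i-\kappa)/p-2(T_i-T_{i+\kappa})|<1$, which is (\ref{round}). Finally $\kappa\ne1$, since otherwise (\ref{round}) with $i=g-1$ contradicts (\ref{flat}).
\end{proof}

The bound on correction terms just used is a special case of the rational genus bound of \cite{NW}. The Casson--Walker invariant was applied to lens space surgeries in \cite{BL,Ra}.

\begin{table}[p]
\centering\small
\caption{Integer slopes $p$ of $T$- and $I$-type, and the lens space test for $p\pm2$}\label{table:odd}
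\medskip
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|rrrr|cc||rrrr|cc|}
\hline
$p$&$g$&$\det$&$A$&$p-2$&$p+2$&$p$&$g$&$\det$&$A$&$p-2$&$p+2$\\\hline
7&2&5&6&2 (5)&$>$&83&32&1&552&18 (27)&10 (17)\\
13&4&1&16&7 (11)&$\dagger$&91&37&23&692&60 (89)&$\dagger$\\
17&5&1&24&3 (5)&$\bullet$&93&37&23&692&3 (7)&14 (19)\\
19&6&9&28&$*$&$\dagger$&99&40&25&812&87 (97)&89 (101)\\
21&7&11&38&$*$&$\bullet$&101&40&25&812&$\dagger$&37 (103)\\
23&6&3&34&$\dagger$&3 (5)&113&45&1&1024&$\dagger$&3 (5)\\
27&8&13&50&$\bullet$&$*$&113&46&1&1048&$\dagger$&2 (5)\\
29&9&15&64&$\dagger$&26 (31)&119&45&1&1112&$\dagger$&8 (11)\\
29&9&11&62&$\dagger$&$*$&131&51&1&1392&39 (43)&3 (7)\\
37&11&1&96&2 (5)&11 (13)&133&55&3&1434&22 (131)&3 (5)\\
37&13&19&114&3 (5)&$\bullet$&137&55&3&1506&2 (5)&70 (139)\\
43&14&21&134&$\bullet$&$\dagger$&137&57&3&1554&3 (5)&$*$\\
47&16&1&168&2 (5)&35 (49)&143&60&1&1696&$\dagger$&2 (5)\\
49&18&9&188&$*$&$\dagger$&157&65&39&1996&2 (5)&$\dagger$\\
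51&18&1&200&3 (7)&$*$&157&65&3&2034&3 (5)&$*$\\
59&22&9&284&$\dagger$&2 (61)&163&68&41&2196&6 (7)&2 (5)\\
69&25&1&368&$*$&33 (71)&211&91&35&3642&8 (11)&$*$\\
81&31&1&536&$*$&52 (83)&221&96&37&4062&5 (73)&79 (223)\\\hline
\end{tabular}

\caption{Integer slopes $p$ of $O$-type (all have $\det=3$), and the prism test}\label{table:O}
\medskip
\begin{tabular}{|rrr|rrr||rrr|rrr|}
\hline
$p$&$g$&$A$&$m$&$E$&$F$&$p$&$g$&$A$&$m$&$E$&$F$\\\hline
10&3&10&2&78&18&86&33&586&22&$-450$&$-318$\\
22&6&34&5&66&18&94&35&690&23&90&$-486$\\
38&13&114&10&$-114$&18&106&41&914&26&462&$-654$\\
46&16&162&11&138&$-54$&106&43&906&26&366&$-654$\\
50&19&210&13&$-30$&$-30$&110&45&1002&28&$-186$&$-630$\\
58&21&258&14&126&$-126$&146&61&1730&37&$-702$&$-1278$\\
62&23&306&16&$-234$&$-102$&154&65&1970&38&990&$-1566$\\
70&27&402&17&402&$-222$&&&&&&\\\hline
\end{tabular}

\caption{The prism test for the rows of Table~\ref{table:odd}}\label{table:prism}
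\medskip
\begin{tabular}{|rrr|rrr||rrr|rrr|}
\hline
$p$&$n$&$A$&$m$&$E$&$F$&$p$&$n$&$A$&$m$&$E$&$F$\\\hline
19&9&28&5&$-6$&102&43&21&134&11&$-198$&486\\
21&11&38&5&114&18&137&3&1506&34&$-18$&$-1038$\\
27&13&50&7&$-102$&198&137&3&1554&34&558&$-1038$\\
29&15&64&7&66&$-30$&211&35&3642&53&$-606$&3474\\
29&11&62&7&42&42&221&37&4062&55&1002&$-3018$\\
37&19&114&9&178&$-110$&&&&&&\\\hline
\end{tabular}
\end{table}

\begin{prop}\label{pairs}
Suppose $\Delta_K=\Delta_{K_0}$, where $K_0$ is the sample knot of a row of Table~\ref{table:odd} or~\ref{table:O} with slope $p$.
\newline
(1) If $\beta$ is a $D$-type slope of $K$ with $|\beta-p|\le2$, then $(p,\beta)$ is $(29,28)$ with $\det K=11$, or $(50,52)$, or $(58,56)$.
\newline
(2) If $p$ is odd and $\beta=p\pm2$ is a cyclic slope of $K$, then $(p,\beta)$ is $(17,19)$, $(21,23)$, $(27,25)$, $(37,39)$ with $g=13$, or $(43,41)$.
\newline
In all these cases $S^3_K(\beta)\cong S^3_{K_0}(\beta)$.
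\end{prop}

\begin{proof}[{\bf Proof}]
(1) Write $\beta=4m$ and apply Lemma~\ref{prism}. In each row of Table~\ref{table:O}, only one of $m=(p\pm2)/4$ is prime to $n=3$, and it is the one shown. In each row of Table~\ref{table:odd} there is one candidate, $m=(p\pm1)/4$. For $p=7$ it violates (\ref{window}). Table~\ref{table:prism} shows all the other rows with $n>1$ and $\gcd(n,m)=1$.

In every case $n$ or its inverse is $\pm1$ or $\pm3$ modulo $m$. So $F$ is computed from $12m\,\s(1,m)=(m-1)(m-2)$ and
\[
36m\,\s(3,m)=
\begin{cases}(m-1)(m-10),&m\equiv1\pmod 3,\\ (m-2)(m-5),&m\equiv2\pmod3.\end{cases}
\]
The equality $E=\pm F$ holds only in the three cases stated.

(2) The last two columns of Table~\ref{table:odd} are read as follows.
\begin{itemize}
\item $x\ (\ell)$: here $\ell\mid\beta$, one of $-3A$ and $1-3A$ is congruent to $x$ modulo $\ell$, and $x$ is not a square modulo $\ell$. This contradicts Lemma~\ref{lens}.
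\item $\dagger$: here $3\mid\beta$ and $3\nmid A$, contradicting Lemma~\ref{covers}(2).
\item $>$: here $\beta>4g-1$, contradicting (\ref{window}).
\item $\bullet$: one of the five cases in the statement.
\end{itemize}
Eleven entries $*$ are left. In three of them $\beta=19,31,47$ is a prime dividing $A$, so (\ref{cong}) forces $k=1$, which is impossible.

For the other eight, Table~\ref{table:left} lists the solutions $\{k,k'\}$ of (\ref{cong}). The list is complete, because $k^2+k^{-2}\equiv2-12A$ has at most four solutions modulo a prime, and at most eight modulo $3\cdot53$ or $3\cdot71$. To compute $T_i$, add $\kappa$ to $i$ repeatedly until the index lies in $[g,\beta-g]$, and sum (\ref{round}) along the way. In each line of the table the result contradicts (\ref{flat}), or it differs for $\kappa=k$ and $\kappa=k'$. This proves (2).

It remains to identify the manifolds. In each surviving case $\beta$ is a finite slope of the same type on $K_0$. For the cables this holds because $(ab\pm1)$-surgery on $[a,b;u,v]$ is $(ab\pm1)/b^2$-surgery on $T(u,v)$ \cite{BH,Mo}. For $P(-2,3,7)$ and $-K(1,1,0)$ see \cite{BH,EM} and \cite[Table 5]{NZ}. The proofs of Lemmas~\ref{prism} and~\ref{lens} do not use hyperbolicity, so they apply to $K_0$ as well.

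In (1) we have $E\ne0$, so the two manifolds agree. In (2), the congruences (\ref{cong}) determine $q^{\pm1}$ when $\beta=19,23,41$ is prime. They also do so when $\beta=39$, since $q\equiv1\pmod3$. For $\beta=25$ the solutions with $k>1$ are $\{4,6\}$ and $\{9,11\}$, and Table~\ref{table:left} excludes the second.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The remaining lens spaces}\label{table:left}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|rrr|c|l|}
\hline
$\beta$&$g$&$A$&$\{k,k'\}$&consequence of (\ref{round})\\\hline
17&6&28&$\{5,7\}$&$T_{g-1}=\rd{5\cdot2/34}=0$\\
25&8&50&$\{9,11\}$&$T_{g-1}=\rd{9\cdot2/50}=0$\\
29&8&50&$\{8,11\}$&$T_g=\rd{8\cdot5/58}=1$\\
53&18&200&$\{8,20\}$&$T_g=\rd{8\cdot9/106}=1$\\
67&25&368&$\{7,19\}$&$T_g=\rd{7\cdot10/134}=1$\\
79&31&536&$\{12,33\}$&$T_0=5+3+1$ by $k$, but $T_0=10$ by $k'$\\
139&57&1554&$\{56,67\}$&$T_{15}=11$ by $k$, but $T_{15}=10$ by $k'$\\
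159&65&2034&$\{14,34\}$&$T_g=\rd{14\cdot15/318}=1$\\
&&&$\{19,67\}$&$T_g=\rd{19\cdot10/318}=1$\\
213&91&3642&$\{44,92\}$&$T_4=17+8$ by $k$, but $T_4=24$ by $k'$\\
&&&$\{50,98\}$&$T_4=18+6$ by $k$, but $T_4=25$ by $k'$\\\hline
\end{tabular}
\end{table}

\section{$SL_2(\mathbb C)$-character variety, Culler--Shalen norm and half-integer surgery}\label{sect:norm}

In this section $K$ has a half-integer finite slope $\alpha$, and $c,c'$ are the two integers adjacent to $\alpha$. By Known Facts~\ref{classical}, $\alpha$ is of $T$- or $I$-type, and neither $\alpha$ nor the meridian $\mu$ is a boundary slope. Let $M$ be the exterior of $K$. We regard slopes as classes in $H_1(\partial M)$, and write $\gamma_n$ for the class of the integer slope $n$, so that $\gamma_{n+1}=\gamma_n+\mu$.

On the $SL_2(\mathbb C)$-character variety $X(M)$, put $f_\gamma=\tr^2\gamma-4$ and $f_n=f_{\gamma_n}$. By a \emph{curve} we mean a one-dimensional component $X$ of $X(M)$ that contains an irreducible character and on which some $f_\gamma$, $\gamma\in H_1(\partial M)$, is non-constant. For a point $x$ of the smooth projective model of $X$, let $Z_x(f)$ be the order of the zero of $f$ at $x$.

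We recall the following from \cite[Chapter 1]{CGLS}. At each $x$ there is a homomorphism $\ell_x\colon H_1(\partial M)\to\mathbb Z$ such that $f_\gamma$ has a pole of order $|\ell_x(\gamma)|$ at $x$. If $\ell_x\ne0$, its kernel is generated by a boundary slope. Thus
\[
\|\gamma\|_X=\deg f_\gamma=\sum_x|\ell_x(\gamma)|
\]
is a seminorm. If it is a norm, $X$ is a \emph{norm curve}. Norm curves exist because $K$ is hyperbolic.

For a finite slope $r$, an \emph{$r$-character} is the character of an irreducible representation sending $r$ to $\pm I$. There are no $\mu$-characters. The next theorem comes from \cite[Sections 1.5--1.6]{CGLS}, \cite[Sections 4--5]{BZ1} and \cite[Sections 4 and 6]{BZ2}.

\begin{thm}\label{BZ}
Let $r$ be a finite slope which is not a boundary slope, and let $x$ be a point of the smooth projective model of a curve.
\newline
(1) If $x$ does not lie over an $r$-character, then $Z_x(f_r)\le Z_x(f_\gamma)$ for all $\gamma\ne0$.
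\newline
(2) If $x$ lies over an $r$-character, then that character is a smooth point of $X(M)$, $Z_x(f_r)=2$ and $Z_x(f_\mu)=0$.
\newline
(3) There are two, three or four $r$-characters when $r$ is of $T$-, $O$- or $I$-type. Their images in $PSL_2(\mathbb C)$ are $A_4$ for $T$-type, $S_4$ or $S_3$ for $O$-type, and $A_5$ for $I$-type. For $T$- and $I$-type they are permuted transitively by $\mathrm{Aut}(\mathbb C)$ together with the sign change $\pi_1(M)\to\{\pm1\}$.
\end{thm}

Let $\|\cdot\|$ be the sum of the norms of all norm curves, and let $s=\|\mu\|$. Define the \emph{excess} of a class $\gamma\neq0$ by
\[
\ex(\gamma)=\|\gamma\|-s=\sum_x\bigl(Z_x(f_\gamma)-Z_x(f_\mu)\bigr),
\]
where $x$ runs over all norm curves. Every term is nonnegative by Theorem~\ref{BZ}(1) for $r=\mu$. For $r$ as in the theorem, $\ex(r)$ is twice the number of $r$-characters lying on norm curves.

\begin{lem}\label{alpha}
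(1) Every $\alpha$-character lies on a norm curve. So $\ex(\alpha)$ is $4$ for $T$-type and $8$ for $I$-type.
\newline
(2) On a curve which is not a norm curve, $f_c$ or $f_{c'}$ vanishes identically.
\end{lem}

\begin{proof}[{\bf Proof}]
(1) If $\ell_x\neq0$, then $\ell_x(\alpha)$ and $\ell_x(\mu)$ are both nonzero, so
\[
|\ell_x(\alpha+\mu)|+|\ell_x(\alpha-\mu)|<2|\ell_x(\alpha)|+2|\ell_x(\mu)|.
\]
The classes $\alpha\pm\mu$ are $2\gamma_c$ and $2\gamma_{c'}$. Summing over $x$ gives $4s<2\|\alpha\|+2s$. So $\ex(\alpha)>0$, and some $\alpha$-character lies on a norm curve. The symmetries in Theorem~\ref{BZ}(3) permute the norm curves, so all of them do.

(2) On such a curve $X$, the seminorm is a positive multiple of $\Delta(\cdot,\eta)$ for some boundary slope $\eta$, and $f_\eta$ is constant. The non-constant function $f_\mu$ has a zero, so $f_\eta\equiv0$ by Theorem~\ref{BZ}(1). The same statement shows $\|\mu\|_X\le\|\gamma\|_X$ for all slopes $\gamma\neq\eta$, whence $\Delta(\mu,\eta)=1$. By (1) and smoothness, $X$ contains no $\alpha$-character. So $\|\alpha\|_X\le\|\mu\|_X$ and $\Delta(\alpha,\eta)=1$. Therefore $\eta$ is $c$ or $c'$.
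\end{proof}

\begin{lem}\label{points}
A character $\chi$ of either of the following kinds lies on a norm curve, provided $f_c(\chi)f_{c'}(\chi)\ne0$.
\newline
(a) The abelian character given by $\mu\mapsto\mathrm{diag}(z,z^{-1})$, where $z^2$ is a simple root of $\Delta_K$ on the unit circle.
\newline
(b) The character of a lift of a holonomy representation of a closed hyperbolic manifold $S^3_K(r)$.
\end{lem}

\begin{proof}[{\bf Proof}]
By Lemma~\ref{alpha}(2) it suffices to find a curve through $\chi$.

In (a), exactly one component through $\chi$ contains irreducible characters, and it is one-dimensional \cite[Theorem 1.2]{HPS}. Some peripheral trace is non-constant on it by \cite[Lemma 7.3]{CD}.

In (b), $\chi$ lies on a component of dimension at least one \cite[Proposition 3.2.1]{CS}. The image of $\mu$ is loxodromic, so near $\chi$ the equation $f_r=0$ means that $r$ is sent to $\pm I$. By local rigidity \cite{We}, $\chi$ is an isolated solution. So the component is one-dimensional and $f_r$ is non-constant on it.
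\end{proof}

\section{Proof of Theorem~\ref{main}--Part (I)}\label{sect:I}

Suppose $K$ has a half-integer finite slope $\alpha$. By (\ref{window}) its sample knot is not $T(5,2)$. So it is one of the following cables $[a,b;u,v]$, for which we set $c=ab$, $N=buv$ and $e=bN$.
\begin{equation}\label{cables}
\begin{array}{l|l|ccc|c}
K_0&\alpha&c&N&e&g\\\hline
{[11,2;3,2]}&43/2,\ 45/2&22&12&24&7\\
{[13,2;3,2]}&51/2,\ 53/2&26&12&24&8\\
{[19,2;5,2]}&77/2&38&20&40&13\\
{[21,2;5,2]}&83/2&42&20&40&14\\
{[17,3;3,2]}&103/2&51&18&54&19\\
{[19,3;3,2]}&113/2&57&18&54&21
\end{array}
\end{equation}
One of the integers adjacent to $\alpha$ is $c$, and we call the other $c'$. Up to a power of $t$,
\[
\Delta_K(t)=\Delta_{T(a,b)}(t)\,\Delta_{T(u,v)}(t^b)=\Delta_{T(a,b)}(t)\,\Phi_N(t),
\]
where $\Phi_N$ is the cyclotomic polynomial. The roots of the first factor are $c$-th roots of unity, and those of the second are $e$-th roots of unity. So neither $c$ nor $e$ is a finite slope, by Lemma~\ref{covers}(1).

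Since $N$ divides neither $c$ nor $c'$, the roots of $\Phi_N$ are simple roots of $\Delta_K$ and Lemma~\ref{points}(a) applies to them. The numbers $z$ for which $z^2$ is a root of $\Phi_N$ are the primitive $2N$-th roots of unity, and $z^{\pm1}$ give the same character. We therefore have
\begin{equation}\label{abelian}
\begin{array}{c}
\text{$4$, $8$ or $6$ abelian characters on norm curves, for $N=12$, $20$ or $18$,}\\
\text{at each of which $\gamma_e\mapsto(-1)^bI$ and $f_\mu\ne0$.}
\end{array}
\end{equation}

\begin{prop}\label{half}
Apart from $\alpha$, the only nontrivial slope of $K$ that can be finite is $c'$.
\end{prop}

\begin{proof}[{\bf Proof}]
Suppose $\beta\neq\alpha,c'$ is a nontrivial finite slope. As $\beta\ne c$, we have $\Delta(\alpha,\beta)\ge3$. So $\beta$ is neither cyclic nor a boundary slope, by Known Facts~\ref{classical}. If $\beta$ is a half-integer, the genus shows that it lies in the same line of (\ref{cables}) as $\alpha$. If it is an integer, then $|\alpha-\beta|=3/2$ by (\ref{window}), and $\beta\neq e$.

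The pairs $(\alpha,\beta)=(43/2,20)$ and $(53/2,28)$ are excluded by Proposition~\ref{pairs}(1). The pairs $(43/2,23)$, $(53/2,25)$, $(103/2,53)$ and $(113/2,55)$ are excluded because Table~\ref{table:odd} has no row with that slope and genus. Up to interchanging two half-integers, what remains is
\[
\begin{array}{ll}
N=12:&(45/2,21),\ (45/2,43/2),\ (51/2,27),\ (51/2,53/2),\\
N=20:&(77/2,37),\ (83/2,43),\\
N=18:&(103/2,50),\ (113/2,58).
\end{array}
\]
In each case there is a sign $\e$ with
\[
\alpha=2\gamma_c+\e\mu,\qquad c'=c+\e,\qquad e=c+b\e,\qquad \beta=\gamma_c-\e\mu\ \text{ or }\ 2\gamma_c-\e\mu.
\]
So $\alpha+\beta$ is $3\gamma_c$ or $4\gamma_c$. Since $\|\gamma_c\|\ge s$, the triangle inequality gives
\begin{equation}\label{small}
s\le\ex(\alpha)+\ex(\beta),
\end{equation}
with $2s$ in place of $s$ when $\beta$ is a half-integer.

\medskip\noindent{\bf Case 1. $b=2$.}
If $N=12$, then $\ex(\alpha)=4$. Also $\ex(\beta)\le4$ when $\beta$ is an integer and $\ex(\beta)\le8$ otherwise. So $s\le8$ and $\|\alpha\|\le12$. If $N=20$, both excesses are at most $8$, so $s\le16$ and $\|\alpha\|\le24$.

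On the norm curves consider the rational function
\[
h=\frac{\tr\gamma_e-\tr\gamma_c}{f_\mu}=\frac{y-y^{-1}}{z-z^{-1}},
\]
where $y$ and $z$ are the eigenvalues of $\gamma_{c'}$ and $\e\mu$ on a common eigenvector. It satisfies
\[
h^2=\frac{f_{c'}}{f_\mu},\qquad (h^2-1)^2f_\mu^2=f_cf_e .
\]
By the second identity, $h$ is not identically $-1$ on any norm curve. At the characters (\ref{abelian}) we have $yz=1$, so $h=-1$. The total degree of $h$ is therefore at least $4$ if $N=12$, and at least $8$ if $N=20$.

Now count poles. Where $\ell_x=0$, the function $h$ has no pole, by Theorem~\ref{BZ}(1). Elsewhere $\ell_x(\mu)\neq0$. Since $2\gamma_{c'}=\alpha+\e\mu$, the order of the pole of $h^2$ there is at most
\[
\max\bigl(0,\ |\ell_x(\gamma_{c'})|-|\ell_x(\mu)|\bigr)\le\tfrac12|\ell_x(\alpha)|.
\]
So the total degree of $h$ is at most $\|\alpha\|/4$. This is at most $3$ if $N=12$ and at most $6$ if $N=20$, a contradiction.

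\medskip\noindent{\bf Case 2. $b=3$.}
Here $\alpha$ is of $I$-type and $\beta=\gamma_c-\e\mu$ is of $O$-type. From $2\gamma_e=\alpha+5\e\mu$ and (\ref{small}),
\begin{equation}\label{upper}
\ex(\gamma_e)\le2s+4\le20+2\ex(\beta).
\end{equation}
The product $f_ef_\mu=(\tr\gamma_{e+1}-\tr\gamma_{e-1})^2$ is a square. So every character on a norm curve with $f_e=0$ and $f_\mu\neq0$ contributes at least $2$ to $\ex(\gamma_e)$. There are four disjoint families of such characters.
\begin{itemize}
\item The six abelian characters (\ref{abelian}).
\item Four holonomy characters. Indeed (\ref{window}), applied to $\alpha$ and $\beta$, forces $\delta=c$. Hence $S^3_K(e)$ is hyperbolic by Known Facts~\ref{modern}(1). Its holonomy and the complex conjugate each have two lifts to $SL_2(\mathbb C)$ over $\pi_1(M)$. They send $\gamma_c$ and $\gamma_{c'}$, up to sign, to nonzero powers of the loxodromic image of $\mu$. So Lemma~\ref{points}(b) applies.
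\item The four $\alpha$-characters. The image of $\pi_1(\partial M)$ in $A_5$ is generated by $\gamma_c$. Its order does not divide $2$, because $\mu=\e(\alpha-2\gamma_c)$ is not killed. Its order is not $3$, because $\beta=3\gamma_c-\alpha$ would then be killed, whereas $\pi_1(S^3_K(\beta))$ is solvable. So the order is $5$, and $\gamma_e=3\alpha-5\gamma_c$ is killed.
\item The $\ex(\beta)/2$ $\beta$-characters on norm curves. The image of $\mu$ normally generates $S_4$ or $S_3$, so it is an odd permutation and has order $2$ or $4$. Thus $\gamma_e=\beta+4\e\mu$ is killed.
\end{itemize}
Hence $\ex(\gamma_e)\ge28+\ex(\beta)$, and (\ref{upper}) gives $\ex(\beta)\ge8$. But there are only three $\beta$-characters, so $\ex(\beta)\le6$. This contradiction completes the proof.
\end{proof}

\begin{rem}
The arXiv version of \cite{NZ} counts $3$, $6$ and $4$ roots of $\Phi_{12}$, $\Phi_{20}$ and $\Phi_{18}$ on the upper half of the unit circle. The correct numbers are $2$, $4$ and $3$, and these are the ones behind (\ref{abelian}).
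\end{rem}

By Proposition~\ref{half}, the finite slopes of $K$ are among $1/0$, $\alpha$ and $c'$. This gives (1) and (2) of Theorem~\ref{main}. It also gives (4), since the only pair at distance two is $\{\alpha,1/0\}$, to which Known Facts~\ref{modern}(3) applies.

For (3), suppose $c'$ is a non-cyclic finite slope. For $\alpha=45/2$, $51/2$, $77/2$, $83/2$ we have $c'=23,25,39,41$, and Table~\ref{table:odd} has no row with that slope and genus. For $\alpha=43/2$, $53/2$ we have $c'=21,27$, and Known Facts~\ref{modern}(2) supplies the required sample knot. For $\alpha=103/2$, $113/2$ the slope $c'=52,56$ is of $D$-type, and Proposition~\ref{pairs} identifies the manifold. These are the four pairs in (3) that contain a half-integer.

\section{Proof of Theorem~\ref{main}--Part (II)}\label{sect:II}

Suppose now that $K$ has no half-integer finite slope. By (\ref{window}), its nontrivial finite slopes are among $\delta-1$, $\delta$ and $\delta+1$. This proves (1).

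To prove (3), consider two non-cyclic finite slopes. They differ by at most $2$, so they are not both of $D$-type. If exactly one is, Proposition~\ref{pairs}(1) gives $\{28,29\}$, $\{50,52\}$ or $\{56,58\}$. If neither is, they come from two rows of Tables~\ref{table:odd} and~\ref{table:O} with the same $A$ and the same determinant. The only values of $A$ that occur with two different slopes are $34$, $114$, $692$ and $812$, and for $114$ the determinants differ. This leaves $\{22,23\}$, $\{91,93\}$ and $\{99,101\}$. In each case the sample knot is the one stated.

To prove (4), consider two finite slopes at distance two. If both are non-cyclic, (3) gives $\{50,52\}$, $\{56,58\}$, $\{91,93\}$ or $\{99,101\}$. Otherwise exactly one is cyclic, by Known Facts~\ref{classical}(1). The slopes cannot be even: a cyclic even slope forces $\det K=1$ by Lemma~\ref{covers}(2), while an $O$- or $D$-type slope forces $\det K>1$. So they are odd, and Proposition~\ref{pairs}(2) gives the remaining five pairs with their sample knots.

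Finally we prove (2). If $\delta-1$, $\delta$ and $\delta+1$ are all finite, then $\{\delta-1,\delta+1\}$ is one of the nine integer pairs in (4). For eight of them the sample knot is a cable $[a,b;u,v]$ with $ab=\delta$. Then $\Delta_K$ is divisible by $\Delta_{T(a,b)}$, whose roots are $\delta$-th roots of unity. This contradicts Lemma~\ref{covers}(1).

So the pair is $\{17,19\}$, the genus is $5$, and $K$ and $P(-2,3,7)$ have the same lens space as their $19$-surgery. Since $19=4g-1$, both dual knots are simple by Known Facts~\ref{modern}(4). Their homology classes have self-linking $-1/19$, and as $19$ is prime they agree up to sign. The dual knots are therefore isotopic, and $K=P(-2,3,7)$ by \cite{GL}. (This last step also follows from \cite[Theorem 1.2]{SS}.) This completes the proof of Theorem~\ref{main}. \qed

\end{document}
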